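\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{fact}[theorem]{Fact}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\EE}{\mathbb{E}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\NN}{\mathbb{N}}
\newcommand{\eps}{\varepsilon}
\newcommand{\MMSE}{\mathsf{MMSE}}
\newcommand{\Corr}{\mathsf{Corr}}
\DeclareMathOperator{\Var}{Var}

\title{Low-Degree Barriers to Estimation by Induction on the Degree}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
Lower bounds against low-degree polynomials are a standard form of evidence that a statistical problem is computationally hard. Schramm and Wein proved such a bound for recovering a planted submatrix, in a regime where detecting the submatrix is easy. Their proof expands the error in cumulants indexed by multigraphs, and the later unconditional approaches also rely on cumulants or on graph-indexed families of polynomials. We give a half-page proof that uses neither. It fixes a few coordinates of the signal, differentiates with respect to their values, and inducts on the degree. The resulting bound is slightly stronger than the original for all values of the parameters, and the same induction applies to planted dense subgraph. We also prove the matching upper bound without hypercontractivity. A variant of the induction gives the sharp lower bound of Sohn and Wein in one page.
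\end{abstract}

\setcounter{tocdepth}{2}
\tableofcontents
\newpage

\section{Introduction}

A structure planted in noise is often recoverable in principle at signal strengths where no polynomial-time algorithm is known to find it. One way to argue that such an \emph{information-computation gap} is real is to prove that all low-degree polynomials of the data fail inside the gap (see~\cite{HS17} and the survey~\cite{Wei25}). For \emph{detection}, where the task is to tell the planted distribution from pure noise, this is a calculation in an orthonormal basis for the noise. For \emph{recovery}, the polynomial must be normalized under the planted distribution, which has no convenient orthonormal basis. Moreover, hardness of recovery cannot always be deduced from hardness of detection, because detection may be strictly easier.

The basic example is the \emph{planted submatrix} problem. The data is $Y = \lambda vv^\top + W$, where the $n$ coordinates of $v$ are independent $\mathrm{Bernoulli}(\rho)$ variables and $W$ is symmetric Gaussian noise (Definition~\ref{def:subm}). Take $\lambda = n^{-a}$ and $\rho = n^{-b}$ with $a>0$ and $0<b<1/2$. The sum of the entries of $Y$ detects the submatrix as soon as $a < 1-2b$, but the known efficient recovery algorithms stop at $a = 1/2-b$. Schramm and Wein~\cite{SW22} proved that low-degree polynomials stop at the same place. The purpose of this paper is to give a simpler proof of their theorem.

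We use their two measures of performance. For a scalar $x$ to be estimated from $Y$, put
\[
\MMSE_{\le D} := \inf_{\deg f \le D} \EE\big[(f(Y)-x)^2\big],
\qquad
\Corr_{\le D} := \sup_{\substack{\deg f \le D\\ \EE[f(Y)^2] \le 1}} \EE[x f(Y)],
\]
where $f$ ranges over real polynomials in the entries of $Y$.

\begin{fact}[{\cite[Fact~1.1]{SW22}}]\label{fact:corr}
$\MMSE_{\le D} = \EE[x^2] - \Corr_{\le D}^2$.
\end{fact}
\begin{proof}
Project $x$ orthogonally onto the subspace $\{f(Y) : \deg f \le D\}$ of $L^2$. The projection has length $\Corr_{\le D}$ and the residual has squared length $\MMSE_{\le D}$.
\end{proof}

\noindent In planted submatrix the target is $x = v_1$. The benchmark is the constant estimator $\rho$, whose error is $\rho-\rho^2$.

\subsection{Our Contributions}

We reprove both halves of the main theorem of Schramm and Wein~\cite[Theorem~2.5]{SW22} in its non-asymptotic form, with slightly weaker hypotheses and slightly stronger conclusions. In the scaling above it reads as follows.

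\begin{theorem}[\cite{SW22}; special case of Theorem~\ref{thm:subm}]\label{thm:intro}
In the planted submatrix problem, let $\lambda = n^{-a}$ and $\rho = n^{-b}$, where $a>0$ and $0<b<1/2$ are fixed and $n\to\infty$.
\begin{enumerate}
\item[(i)] When $a+b>1/2$, there is a constant $\eps>0$ with $\MMSE_{\le n^\eps} = \rho-(1+o(1))\rho^2$.
\item[(ii)] When $a+b<1/2$, there is a constant $C$ with $\MMSE_{\le C} = o(\rho)$.
\end{enumerate}
\end{theorem}

\noindent Our main contribution is the proof of part~(i), which is contained in Section~\ref{sec:lower-subm}. Its ingredients are the mean value theorem, Cauchy--Schwarz, and the classical inequality $\EE\|\nabla g\|^2 \le d \Var(g)$ for a degree-$d$ polynomial of a standard Gaussian vector. There are no cumulants, no linear system to solve, and no graphs to count. Part~(ii) is proved in Section~\ref{sec:upper}. There we keep the estimators of~\cite{SW22}, and we replace hypercontractivity and the Paley--Zygmund inequality by one use of H\"older's inequality.

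We also give short proofs of three related results, none of which is needed for the main theorem. They are the lower bound of~\cite{SW22} for planted dense subgraph (Theorem~\ref{thm:subg}), the general cumulant bound of~\cite{SW22} (Theorem~\ref{thm:gauss}), and the sharp planted submatrix lower bound of Sohn and Wein~\cite{SW25} (Theorem~\ref{thm:sharp}).

\subsection{Prior Work}

We review the existing routes to recovery lower bounds, and then the arguments closest in form to ours.

\subsubsection{Cumulant expansions}

The proof in~\cite{SW22} has two stages. The first applies Jensen's inequality to the signal and inverts a triangular matrix, which bounds $\Corr_{\le D}^2$ by a sum of squared joint cumulants, one for each multigraph with at most $D$ edges. The second stage shows that only connected multigraphs through vertex~1 contribute, bounds their cumulants recursively, counts them by edges and vertices, and sums the resulting double series. Even, Giraud and Verzelen~\cite{EGV25} simplify cumulant estimates in latent variable models by conditioning on the latent variables. Tsirkas, Wang and Zadik~\cite{TWZ26} relate the cumulant sum to the Franz--Parisi potential. Both works start from the first stage. Our proof replaces both stages.

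\subsubsection{Dual certificates and almost orthonormal bases}

Sohn and Wein~\cite{SW25} expand in polynomials that are orthonormal in the signal and the noise together, and bound the correlation by the norm of a solution to a linear system. For planted submatrix their solution is indexed by connected multigraphs with a marked set of vertices. It reaches the sharp threshold $\lambda = (\rho\sqrt{en})^{-1}$, at degrees up to order $\lambda^{-2}$. Fu and Sohn~\cite{FS26} treat hypergraph and tensor models. Carpentier, Giancola, Giraud and Verzelen~\cite{CGGV25} give a more direct method for random graph models, which recovers known bounds up to logarithmic factors. They construct a graph-indexed family of polynomials and prove that its Gram matrix under the planted distribution is close to the identity. Our argument needs no certificate and no basis for the planted distribution.

\subsubsection{Reductions to detection}

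Li~\cite{Li26} gives a simple and largely model-independent argument that turns a recovery algorithm into a test with very unbalanced errors. It covers planted submatrix. Its conclusion is conditional on the low-degree conjecture for a related testing problem, and it does not bound $\MMSE_{\le D}$.

\subsubsection{Inductive arguments}

Interpolating away the interaction of one coordinate with the rest, and closing the estimate by induction, is the pattern of the cavity method for spin glasses~\cite[Chapter~1]{Tal11}, and we borrow this pattern. Huang and Mossel~\cite{HM24} prove low-degree hardness for broadcasting on trees by an induction over classes of polynomials adapted to the tree. In work on sampling, Miao and Yin~\cite[Section~3.3]{MY26} compare the $L^\infty$ and $L^2$ norms of low-degree functions by induction on the degree, uniformly over pinnings, using that a difference operator lowers the degree. Our induction has a similar shape. We are not aware of an earlier use of such an argument for the planted problems considered here.

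\subsection{Proof Techniques}

Since $\EE[v_1 f] = \rho\,\EE[f \mid v_1=1]$, the task is to show that setting $v_1=1$ moves the mean of $f$ by only a small fraction of its standard deviation. We treat $v_1$ as a real parameter in $[0,1]$. Apart from one diagonal term, the derivative of the mean of $f$ in this parameter is
\[
\lambda \sum_{j \ne 1} \EE\left[v_j \frac{\partial f}{\partial Y_{1j}}\right]
= \lambda\rho \sum_{j\ne 1} \EE\left[\frac{\partial f}{\partial Y_{1j}} \,\middle|\, v_j=1\right],
\]
with $v_1$ held fixed in the expectations. Each term on the right is an instance of the original question, with one more coordinate fixed and with the degree lowered by one. So we allow several fixed coordinates from the start, and we induct on the degree. Cauchy--Schwarz over $j$ then produces the factor $\lambda\rho\sqrt n$, which is the signal-to-noise ratio for recovery. The sum of all $n^2$ entries, which makes detection easy, never arises, because a derivative in $v_i$ involves only row and column $i$.

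The important choice is the induction hypothesis. It bounds a \emph{mean} under the modified distribution by a \emph{second moment} under the original one. We therefore never compare second moments under two distributions, which by naive conditioning would cost a factor $1/\rho$ for each coordinate set to~$1$.

\subsection{Notation}

We abbreviate $\EE[f(Y)]$ to $\EE[f]$, and likewise for variances. For a random variable $\xi$, put $\|\xi\|_p = (\EE|\xi|^p)^{1/p}$. Let $[n]=\{1,\dots,n\}$, and let $v_S$ be the restriction of $v$ to $S\subseteq[n]$. For multi-indices $\alpha,\beta\in\NN^N$, the symbols $|\alpha|$, $\alpha!$, $\binom{\alpha}{\beta}$, $X^\alpha$ and $\partial^\alpha$ have their usual meanings.

We write $h_\alpha$ for the normalized Hermite polynomials (see e.g.~\cite[Chapter~11]{OD14}). They are orthonormal for the standard Gaussian measure on $\RR^N$, with $h_0=1$. Those with $|\alpha|\le d$ span the polynomials of degree at most $d$, and
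\begin{equation}\label{eq:hermite}
\partial_i h_\alpha = \sqrt{\alpha_i}\, h_{\alpha-e_i},
\end{equation}
where the right side is zero if $\alpha_i=0$.

\section{Main Results}

Section~\ref{sec:subm} states the main theorem. Sections~\ref{sec:subg} and~\ref{sec:gauss} state its analogue for graphs and the general cumulant bound.

\subsection{Planted Submatrix}\label{sec:subm}

\begin{definition}\label{def:subm}
Fix $\lambda\ge0$ and $\rho\in(0,1)$. Let $v\in\{0,1\}^n$ have independent $\mathrm{Bernoulli}(\rho)$ coordinates. Independently, let $W$ be a symmetric $n\times n$ matrix whose entries on and above the diagonal are independent centered Gaussians, of variance $2$ on the diagonal and $1$ above it. The \emph{planted submatrix problem} is to estimate $x=v_1$ from $Y=\lambda vv^\top+W$.
\end{definition}

\begin{theorem}\label{thm:subm}
In the planted submatrix problem, let $D\ge1$ be an integer and let $0<r<1$.
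\begin{enumerate}
\item[(i)] If
\begin{equation}\label{eq:s}
s := \tfrac12\,\lambda^2 (D+1)^2 (D+\rho^2 n) < 1,
\end{equation}
then $\MMSE_{\le D} \ge \rho-\rho^2/(1-s)$. In particular, if
\begin{equation}\label{eq:sw}
\lambda \le \frac{r}{D(D+1)}\min\left\{1,\frac{1}{\rho\sqrt n}\right\},
\end{equation}
then $\MMSE_{\le D} \ge \rho-\rho^2/(1-r^2)$.
\item[(ii)] If $D$ is odd and
\begin{equation}\label{eq:easy}
\lambda \ge \frac{24\sqrt D}{r}\min\left\{1,\frac{1}{\rho\sqrt n}\right\}
\qquad\text{and}\qquad
\rho \ge \frac{324\,D}{r^2 n},
\end{equation}
then $\MMSE_{\le D}\le r^{D+1}$.
\end{enumerate}
\end{theorem}

\noindent We prove (i) in Section~\ref{sec:lower-subm} and (ii) in Section~\ref{sec:upper}.

This contains \cite[Theorem~2.5]{SW22}. Part~(i) of that theorem assumes~\eqref{eq:sw} and obtains the smaller lower bound $\rho-\rho^2/(1-r^2)^2$. Part~(ii) of that theorem assumes $\rho\le1/2$, together with~\eqref{eq:easy} with the larger quantity $\log 8+2D\log(9/\rho)$ in place of $D$, and obtains the larger upper bound $D^2r^{D-1}$.

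To deduce Theorem~\ref{thm:intro}(i), take $D=\lfloor n^\eps\rfloor$ with $0<\eps<\min\{2a/3,\,a+b-1/2\}$, so that $s\to0$, and compare with the constant estimator. For Theorem~\ref{thm:intro}(ii), take $r=n^{-c}$ with $0<c<1/2-a-b$, and take any fixed odd $D>b/c$.

\subsubsection{Discussion and future directions}

Condition~\eqref{eq:s} requires $\lambda\rho\sqrt n$ to be of order at most $1/D$, while the true threshold is $1/\sqrt e$~\cite{SW25}. The loss comes from taking one derivative at a time. Appendix~\ref{app:sharp} removes it by expanding in all the entries of the pinned rows at once. That argument determines $\Corr_{\le D}^2$ up to a factor of order $1/(1-\rho)$, whereas Theorem~\ref{thm:subm}(i) determines it up to a factor $1+o(1)$ when $s\to0$. Both arguments use that the coordinates of $v$ are independent. It would be interesting to adapt them to dependent priors, such as a hidden permutation.

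\subsection{Planted Dense Subgraph}\label{sec:subg}

\begin{definition}
Fix $\rho\in(0,1)$ and $0<q_0\le q_1<1$, and draw $v$ as in Definition~\ref{def:subm}. Given $v$, let $(Y_{ij})_{i<j}$ be independent Bernoulli variables with means $X_{ij}=q_0+(q_1-q_0)v_iv_j$. The \emph{planted dense subgraph problem} is to estimate $x=v_1$ from $Y$.
\end{definition}

\begin{theorem}\label{thm:subg}
Theorem~\ref{thm:subm}(i) holds for the planted dense subgraph problem, with
\[ \lambda := \frac{q_1-q_0}{\sqrt{q_0(1-q_1)}}. \]
\end{theorem}

\noindent This contains \cite[Theorem~2.9(i)]{SW22}, and is proved in Section~\ref{sec:lower-subg}. Like that result, it excludes planted clique ($q_1=1$). That case has a separate proof in~\cite{SW22}, which we do not revisit.

\subsection{Additive Gaussian Noise Model}\label{sec:gauss}

Our proof of Theorem~\ref{thm:subm} bypasses the cumulant bound of Schramm and Wein. That bound applies to every prior and is useful in its own right, so we record a short derivation of it in Section~\ref{sec:lower-gauss}.

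\begin{theorem}[{\cite[Theorem~2.2]{SW22}}]\label{thm:gauss}
Let $Y=X+Z$, where $Z$ is a standard Gaussian vector in $\RR^N$ independent of $X$, and let $x$ be a function of $X$. Assume that $\EE[x^2]$ and $\EE\|X\|^{2D}$ are finite, so that $\Corr_{\le D}$ is defined. Let the numbers $\kappa_\alpha$, for $|\alpha|\le D$, be determined by
\begin{equation}\label{eq:kappa}
\EE[xX^\alpha]=\sum_{\beta\le\alpha}\kappa_\beta\binom{\alpha}{\beta}\EE[X^{\alpha-\beta}].
\end{equation}
Then $\Corr_{\le D}^2\le\sum_{|\alpha|\le D}\kappa_\alpha^2/\alpha!$.
\end{theorem}

\section{Lower Bounds}

\subsection{Planted Submatrix}\label{sec:lower-subm}

Give the space of symmetric matrices the inner product $\langle A,B\rangle=\sum_{i,j}A_{ij}B_{ij}$. In this space $W/\sqrt2$ is a standard Gaussian vector. The gradient of a polynomial $f$ is a symmetric matrix $\nabla f=(f_{ij})$ of polynomials of lower degree. Explicitly, $f_{ii}=\partial f/\partial Y_{ii}$, and $f_{ij}=f_{ji}=\frac12\,\partial f/\partial Y_{ij}$ for $i<j$. The only property of the noise distribution that we need is the classical Bernstein--Markov inequality in $L^2$.

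\begin{lemma}\label{lem:grad}
If $\deg f\le d$, then $\sum_{i,j}\EE[f_{ij}^2]\le\frac d2\Var(f)$.
\end{lemma}
\begin{proof}
For a polynomial $g=\sum_{|\alpha|\le d}\hat g_\alpha h_\alpha$ of a standard Gaussian vector, \eqref{eq:hermite} gives $\EE\|\nabla g\|^2=\sum_\alpha|\alpha|\,\hat g_\alpha^2\le d\Var(g)$. Apply this to $g(z)=f(\lambda vv^\top+\sqrt2\,z)$ with $v$ fixed. Then average over $v$, using $\EE\Var(f\mid v)\le\Var(f)$.
\end{proof}

For $S\subseteq[n]$ and $u\in[0,1]^S$, let $\EE_u$ denote expectation in the model where $v_S$ is \emph{pinned} to $u$. That is, we set $v_S=u$, draw the other coordinates of $v$ and the noise $W$ as usual, and put $Y=\lambda vv^\top+W$. The symbols $\EE$ and $\Var$ without a subscript always refer to the original model.

\begin{proposition}\label{prop:pin}
Assume~\eqref{eq:s}. If $\deg f\le d$ and $d+|S|\le D+1$, then for every $u\in[0,1]^S$,
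\[ (\EE_u[f])^2\le\frac{\EE[f^2]}{1-s}. \]
\end{proposition}

\begin{proof}
We induct on $d$. If $d=0$ then $f$ is constant and the claim is clear. Let $d\ge1$, so that $k:=|S|\le D$. The function $\varphi(u):=\EE_u[f]$ is a polynomial in $u$, and for $i\in S$ the chain rule gives
\begin{equation}\label{eq:chain}
\partial_i\varphi(u)=2\lambda\sum_{j=1}^n\EE_u[v_jf_{ij}].
\end{equation}
If $j\in S$, the $j$th term of the sum is $u_j\,\EE_u[f_{ij}]$. If $j\notin S$, it is $\rho\,\EE_{u'}[f_{ij}]$, where $u'$ extends $u$ by pinning $v_j$ to $1$. In either case at most $k+1$ coordinates are pinned and $\deg f_{ij}\le d-1$, so the induction hypothesis gives
\[
\big|\EE_u[v_jf_{ij}]\big|\le w_j\sqrt{\frac{\EE[f_{ij}^2]}{1-s}},
\qquad\text{where } w_j:=\begin{cases}1& j\in S,\\ \rho& j\notin S.\end{cases}
\]
Sum over $(i,j)\in S\times[n]$, and note that $\sum_jw_j^2\le D+\rho^2n$. By Cauchy--Schwarz, Lemma~\ref{lem:grad}, and the inequality $4kd\le(k+d)^2\le(D+1)^2$,
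\[
\Big(\sum_{i\in S}|\partial_i\varphi(u)|\Big)^2
\le 4\lambda^2\cdot k(D+\rho^2n)\cdot\frac{d\Var(f)}{2(1-s)}
\le\frac{s}{1-s}\Var(f).
\]
This holds at every point of $[0,1]^S$. By the mean value theorem, any two values of $\varphi$ on this cube differ by at most the square root of the right side. Since $\EE[f]=\EE[\varphi(v_S)]$ is an average of such values,
\[
(\EE_u[f])^2
\le\left(|\EE[f]|+\sqrt{\frac{s}{1-s}}\sqrt{\Var(f)}\right)^2
\le\left(1+\frac{s}{1-s}\right)\big((\EE[f])^2+\Var(f)\big)
=\frac{\EE[f^2]}{1-s},
\]
where the second step is Cauchy--Schwarz.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:subm}$\mathrm{(i)}$]
Apply Proposition~\ref{prop:pin} with $S=\{1\}$, $u=1$ and $d=D$. It gives
\[ (\EE[v_1f])^2=\rho^2\,(\EE[f\mid v_1=1])^2\le\frac{\rho^2}{1-s}\,\EE[f^2]. \]
So $\Corr_{\le D}^2\le\rho^2/(1-s)$, and Fact~\ref{fact:corr} yields the first claim. The second follows because~\eqref{eq:sw} implies $s\le r^2(D+1)/(2D^2)\le r^2$.
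\end{proof}

\subsection{Planted Dense Subgraph}\label{sec:lower-subg}

\begin{proof}[Proof of Theorem~\ref{thm:subg}]
The model makes sense for every $v\in[0,1]^n$, so $\EE_u$ is defined as before. Since $Y$ is binary, we may restrict to multilinear $f$. Let $\sigma^2=q_0(1-q_1)$. Define $f_{ii}=0$, and $f_{ij}=f_{ji}=\frac\sigma2\,\partial f/\partial Y_{ij}$ for $i<j$. These polynomials are multilinear and of lower degree. The argument of Section~\ref{sec:lower-subm} used the law of $Y$ given $v$ only through~\eqref{eq:chain} and Lemma~\ref{lem:grad}, so it suffices to check those two statements.

Every multilinear $g$ satisfies $\EE[g(Y)\mid v]=g(X)$. Differentiating $\EE_u[f(X)]$ in $u_i$ therefore gives~\eqref{eq:chain}, because $q_1-q_0=\lambda\sigma$.

For the lemma, fix $v$. For each pair $e$, put $\sigma_e^2=X_e(1-X_e)\ge\sigma^2$. Expand $f$ in the orthonormal products $\prod_{e\in\alpha}(Y_e-X_e)/\sigma_e$, where $\alpha$ ranges over sets of at most $d$ pairs, and call the coefficients $\hat f_\alpha$. Then
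\[
2\sum_{i,j}\EE[f_{ij}^2\mid v]\le\sum_e\sigma_e^2\,\EE\big[(\partial f/\partial Y_e)^2\mid v\big]=\sum_\alpha|\alpha|\,\hat f_\alpha^2\le d\Var(f\mid v).
\]
Averaging over $v$ completes the proof.
\end{proof}

\subsection{Additive Gaussian Noise Model}\label{sec:lower-gauss}

The following proof combines two known ideas. One is the cumulant expansion familiar from Stein's method (e.g.~\cite{Bar86}). The other is the use of a dual certificate to bound the correlation, as in~\cite{SW25} and~\cite[Section~8.2]{Wei25}.

\begin{proof}[Proof of Theorem~\ref{thm:gauss}]
Equation~\eqref{eq:kappa} says that
\[ \EE[x\,p(X)]=\sum_{|\beta|\le D}\frac{\kappa_\beta}{\beta!}\,\EE[\partial^\beta p(X)] \]
for every monomial $p$ of degree at most $D$, and hence for every polynomial of degree at most $D$. Take $p=f(\,\cdot+Z)$ and average over $Z$. Every polynomial $g$ satisfies $\EE[\partial^\beta g(Z)]=\sqrt{\beta!}\;\EE[g(Z)h_\beta(Z)]$, as~\eqref{eq:hermite} shows for $g=h_\alpha$. Using this with $g=f(X+\cdot\,)$, we get
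\[ \EE[xf(Y)]=\EE\Big[f(Y)\sum_{|\beta|\le D}\frac{\kappa_\beta}{\sqrt{\beta!}}\,h_\beta(Z)\Big]. \]
The inner sum has second moment $\sum_\beta\kappa_\beta^2/\beta!$, so the claim follows from Cauchy--Schwarz.
\end{proof}

\section{Upper Bounds}\label{sec:upper}

As in~\cite[Section~4]{SW22}, we estimate $v_1$ by a diagonal entry or a row sum, and then round the estimate with a polynomial. For odd $D$ we use the majority polynomial
\[ \tau(y):=\sum_{j>D/2}\binom Dj y^j(1-y)^{D-j}, \]
which is their threshold polynomial written in the Bernstein basis. The error after rounding is controlled by a single moment of the error before rounding.

\begin{lemma}\label{lem:round}
Let $x\in\{0,1\}$ and $T\in\RR$ be random variables with $\delta:=\|T-x\|_{2D}\le r/5$, where $0<r<1$. Then $\EE[(\tau(T)-x)^2]\le r^{D+1}$.
\end{lemma}
\begin{proof}
The binomial coefficients in $\tau$ sum to $2^{D-1}$, and every term has $j\ge(D+1)/2$. Hence $\tau(y)^2\le4^{D-1}|y|^{D+1}(1+|y|)^{D-1}$ for all real $y$. Let $\xi=T-x$. The binomial theorem gives $\tau(y)+\tau(1-y)=1$, so $\tau(T)-x$ equals $\tau(\xi)$ when $x=0$ and $-\tau(-\xi)$ when $x=1$. By H\"older's inequality,
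\[
\EE[(\tau(T)-x)^2]\le4^{D-1}\,\EE\big[|\xi|^{D+1}(1+|\xi|)^{D-1}\big]\le\delta^2\big(4\delta(1+\delta)\big)^{D-1}\le r^{D+1}.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:subm}$\mathrm{(ii)}$]
By Lemma~\ref{lem:round}, it suffices to find a linear function $T$ of $Y$ with $\|T-v_1\|_{2D}\le r/5$. A standard Gaussian $Z$ has $\|Z\|_{2D}\le\sqrt D$, because $1\cdot3\cdots(2D-1)\le D^D$.

If $\rho\sqrt n\le1$, take $T=Y_{11}/\lambda$. Then $\|T-v_1\|_{2D}\le\sqrt{2D}/\lambda\le\sqrt2\,r/24\le r/5$.

Otherwise, let $m=\rho n$ and $B=\sum_j(v_j-\rho)$, and take
\[ T=\frac1{\lambda m}\sum_{j=1}^nY_{1j}=v_1+\frac{v_1B}{m}+\frac1{\lambda m}\sum_{j=1}^nW_{1j}. \]
Put $t=\sqrt{D/m}$, which is at most $r/18$ by~\eqref{eq:easy}. Then $\EE[e^{\pm tB}]\le\exp(m(e^{\pm t}-1\mp t))\le e^{mt^2}=e^D$. The inequality $y\le e^{y-1}$ now gives
\[ \EE\Big[\Big(\frac{t|B|}{2D}\Big)^{2D}\Big]\le e^{-2D}\,\EE[e^{t|B|}]\le2e^{-D}\le1, \]
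so $\|B\|_{2D}/m\le2D/(tm)=2t$. The sum of the $W_{1j}$ is Gaussian with variance $n+1\le2n$. Therefore
\[ \|T-v_1\|_{2D}\le2t+\frac{\sqrt{2D}}{\lambda\rho\sqrt n}\le\frac r9+\frac{\sqrt2\,r}{24}\le\frac r5.\qedhere \]
\end{proof}

\appendix

\section{Sharp Threshold}\label{app:sharp}

Here we show that an induction over pinned sets also reaches the sharp threshold, again without counting graphs.

\begin{theorem}\label{thm:sharp}
In the planted submatrix problem, if $e^{1+2\lambda^2D}\lambda^2\rho^2n\le1-\rho$, then
\[ \MMSE_{\le D}\ge\rho-\frac{e^{1+\lambda^2D}}{1-\rho}\,\rho^2. \]
\end{theorem}

\noindent For $0<\eps<1$, the hypothesis holds whenever $\lambda\le(1-\eps)\sqrt{1-\rho}\,(\rho\sqrt{en})^{-1}$ and $\lambda^2D\le\eps$, because $(1-\eps)e^\eps\le1$. In that case $\MMSE_{\le D}\ge\rho-e^2\rho^2/(1-\rho)$. For $\rho=o(1)$ this is the lower bound of Sohn and Wein~\cite[Section~1.1.1]{SW25}, with explicit constants. Their model has variance $1$ on the diagonal, and the proof below applies to it unchanged.

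\begin{proof}
Let $\eta=e^{\lambda^2D}$ and $A=e\eta/(1-\rho)$. The hypothesis reads $\lambda^2\rho^2n\,\eta A\le1$, and it remains true when $n$ decreases. We prove by strong induction on $n$ that
\begin{equation}\label{eq:cavity}
(\EE[f\mid v_S=\mathbf 1])^2\le A^{|S|}\,\EE[f^2]\qquad\text{whenever $\deg f\le d$ and $d+|S|\le D+1$.}
\end{equation}
The case $S=\{1\}$, $d=D$ gives $\Corr_{\le D}^2\le A\rho^2$, which proves the theorem by Fact~\ref{fact:corr}.

The claim is clear if $d=0$ or $S=\emptyset$, and this covers $n=0$. So let $1\le k:=|S|\le D$. Let $R$ be the set of positions $(i,j)$, $i\le j$, with at least one index in $S$. Let $U\in\RR^R$ list the entries of $Y$ at these positions, each divided by the standard deviation of its noise. The remaining entries form an instance $Y'$ of the model on $[n]\setminus S$, which is independent of $v_S$. Write
\[ f=\sum_{\alpha\in\NN^R,\ |\alpha|\le d}h_\alpha(U)\,g_\alpha(Y'),\qquad\deg g_\alpha\le d-|\alpha|. \]
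Given $v_S=\mathbf 0$, the vector $U$ is standard Gaussian and independent of $Y'$. Hence
\begin{equation}\label{eq:zero}
\EE[f^2]\ge(1-\rho)^k\sum_\alpha\EE[g_\alpha^2].
\end{equation}

Let $\Gamma(\alpha)$ be the set of indices outside $S$ that occur in the support of $\alpha$, so that $|\Gamma(\alpha)|\le|\alpha|$. By~\eqref{eq:hermite} and Taylor's formula, $\EE[h_\alpha(\mu+Z)]=\mu^\alpha/\sqrt{\alpha!}$ for standard Gaussian $Z$. So on the event $v_S=\mathbf 1$,
\[ \EE[h_\alpha(U)\mid v,Y']=c_\alpha\frac{\lambda^{|\alpha|}}{\sqrt{\alpha!}}\prod_{j\in\Gamma(\alpha)}v_j, \]
where the constant $c_\alpha\in(0,1]$ comes from rescaling the diagonal. It follows that
\[ \big|\EE[f\mid v_S=\mathbf 1]\big|\le\sum_\alpha\frac{\lambda^{|\alpha|}}{\sqrt{\alpha!}}\,\rho^{|\Gamma(\alpha)|}\,\big|\EE[g_\alpha\mid v_{\Gamma(\alpha)}=\mathbf 1]\big|. \]
Since $(d-|\alpha|)+|\Gamma(\alpha)|\le d$, the induction hypothesis applies to each $g_\alpha$ in the smaller model. Cauchy--Schwarz and~\eqref{eq:zero} then give
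\[ (\EE[f\mid v_S=\mathbf 1])^2\le\frac{\EE[f^2]}{(1-\rho)^k}\sum_{\alpha\in\NN^R}\frac{\lambda^{2|\alpha|}}{\alpha!}\,(\rho^2A)^{|\Gamma(\alpha)|}. \]
The last sum is a product, with one factor for each position inside $S$ and one for each index outside $S$. Using $k\le D$ and $e^y-1\le ye^y$, it equals
\[ e^{\lambda^2k(k+1)/2}\Big(1+\rho^2A\,(e^{\lambda^2k}-1)\Big)^{n-k}\le\eta^k\exp\big(k\,\lambda^2\rho^2n\,\eta A\big)\le(e\eta)^k. \]
This proves~\eqref{eq:cavity}.
\end{proof}

As $\rho$ and $\lambda^2D$ tend to zero, the induction closes when $\exp(\lambda^2\rho^2nA)\le A$. Such an $A$ exists exactly when $\lambda^2\rho^2n\le1/e$. The same fixed-point condition governs the message passing algorithms of~\cite{DM15,HWX17}.

\end{document}
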